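\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs,esint}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Ran}{\mathsf{R}}
\newcommand{\ca}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\lint}{\mathbin{\lrcorner}}

\begin{document}
\title[Hardy Spaces of Forms for Rough Metrics]{Hardy Spaces of Differential Forms for Rough Metrics:\\ Sharp Conditions for the Embedding in $L^p$}
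\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auscher, McIntosh and Morris proved that on a smooth, complete, doubling Riemannian manifold the Hardy space $H^p_D(\wedge T^*M)$ of the Hodge--Dirac operator embeds in $L^p$ for $1\leq p\leq2$, and that $H^1_D(\wedge T^*M)$ is atomic. We determine how much regularity of the metric this requires. When $p>1$, continuity or vanishing mean oscillation is enough. When $p=1$, the theorem holds for all metrics with modulus of continuity $O(\omega)$ if and only if
\[
\liminf_{r\to0}\frac{1}{\log\log(1/r)}\int_r^1\omega(s)\,\frac{ds}{s}=0.
\]
We also treat measurable metrics of distortion $K>1$, for which the optimal range on surfaces is $2K/(K+1)\leq p\leq 2$. The positive results come from an embedding criterion of Osgood type for self-adjoint operators with finite propagation speed.
\end{abstract}

\maketitle
\tableofcontents

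\section{Introduction and Main Results}

The elements of the classical Hardy space $H^p(\R^n)$, $1\leq p\leq 2$, are functions in $L^p(\R^n)$. A Hardy space adapted to an operator is constructed as a completion, and it is not clear in advance that its elements are functions. This paper concerns the spaces introduced by Auscher, McIntosh and Russ~\cite{AMR} for the Hodge--Dirac operator $D=d+d^*$ on a complete Riemannian manifold $M$. The volume $V(x,r)$ of the ball $B(x,r)$ is assumed to satisfy, for some $A\geq1$ and $\kappa\geq0$,
\begin{equation}\tag{D$_\kappa$}\label{D}
0<V(x,\alpha r)\leq A\alpha^\kappa V(x,r)<\infty\qquad\forall x\in M,\ \forall r>0,\ \forall\alpha\geq1.
\end{equation}
The starting point is the normed space $E^p_{D,\psi}$ of all forms $\int_0^\infty\psi(tD)U_t\frac{dt}{t}$, where $U$ ranges over the intersection $T^p\cap T^2$ of two tent spaces. The inclusion $E^p_{D,\psi}\subseteq L^p$ is continuous. One says that \emph{the completion of $E^p_{D,\psi}$ in $L^p$ exists} when this inclusion remains injective after completion. Its image is then the Hardy space $H^p_{D,\psi}\subseteq L^p$. Section~\ref{sec:prelim} has the full definitions.

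The main theorem of Auscher, McIntosh and Morris~\cite[Theorem~1.1]{AMM} states that this completion exists for all $p\in[1,2]$ when the metric is smooth, and that $H^1_{D,\psi}$ is then generated by atoms. Their proof bounds test forms pointwise, using energy estimates in Sobolev spaces of order greater than $1+\dim(M)/2$. The statement itself, however, makes sense when the metric is only measurable. Our aim is to find out when it is true.

Let $M$ be a smooth connected manifold of dimension $n\geq2$. Following Bandara~\cite{Ban}, a \emph{rough metric} is a measurable Riemannian metric $g$ such that each point has a chart in which the eigenvalues of $(g_{ij})$ are bounded above and away from zero. A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. We say that $g$ has \emph{mean oscillation $O(\omega)$} when each point has a chart in which
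\begin{equation}\label{osc}
\fint_Q|g-g_Q|\leq C\omega(\ell(Q))\qquad\text{for all cubes }Q.
\end{equation}
Here $g_Q$ is the mean of $(g_{ij})$ over $Q$, $\ell(Q)$ is the side length, and $C$ may depend on the chart. When $\omega$ may also depend on the chart, we say that $g$ is \emph{locally VMO}. Continuous metrics are locally VMO, as are rough metrics in $W^{1,n}_{\mathrm{loc}}$. No uniformity at infinity is imposed.

Throughout the paper, $\theta\in(0,\pi/2)$, $\beta>\kappa/2$ and $\psi\in\Psi_\beta(S^o_\theta)$ is nondegenerate. These are the same parameters as in~\cite{AMM}.

\begin{Thm}\label{Thm:main}
Suppose that $g$ is a complete rough metric on $M$ satisfying \eqref{D}.
\begin{enumerate}
\item If $g$ is locally VMO and $p\in(1,2]$, then the completion $H^p_{D,\psi}$ of $E^p_{D,\psi}$ in $L^p(\wedge T^*M)$ exists, and $H^p_{D,\psi}\cap L^2=E^p_{D,\psi}$.
\item If $g$ has mean oscillation $O(\omega)$ for a modulus $\omega$ such that
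\begin{equation}\label{Om}
\liminf_{r\to0}\frac{1}{\log\log(1/r)}\int_r^1\omega(s)\,\frac{ds}{s}=0,
\end{equation}
then the same holds for $p=1$. Moreover, $H^1_{D,\psi}=H^1_{D,\mathrm{mol}(N)}=H^1_{D,\mathrm{at}(N)}$ for every integer $N>\kappa/2$.
\end{enumerate}
\end{Thm}

Condition \eqref{Om} holds for every Dini modulus, and whenever $\omega(r)=o(1/\log(1/r))$. It fails when $\omega(r)\eqsim1/\log(1/r)$ near $0$.

The second theorem requires no continuity of any kind. In a chart, the $L^2$ inner product on $j$-forms is $\int\langle G_ju,v\rangle\,dx$, where $G_j=\sqrt{\det g}\,\wedge^j(g^{-1})$. We say that $g$ has \emph{distortion at most $K$} when each point has a chart in which
\[
K^{-1}I\leq c_jG_j\leq KI\quad\text{a.e.},\qquad 1\leq j\leq n-1,
\]
for some constants $c_j>0$. On a surface, this means that the ratio of the eigenvalues of $g$ is at most $K^2$. Let $\cB=2P-I$ be the Beurling--Ahlfors transform on forms~\cite{IM}, where $P$ is the orthogonal projection onto the closed forms in $L^2(\R^n,\wedge\C^n)$. Let $b_n(q)$ be the largest of its norms on $L^q(\R^n,\wedge^j\C^n)$, $1\leq j\leq n-1$. We write $p'$ for the exponent conjugate to $p$.

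\begin{Thm}\label{Thm:meas}
Suppose that $g$ is a complete rough metric on $M$ that satisfies \eqref{D} and has distortion at most $K\in(1,\infty)$. If $p\in(1,2]$ and
\begin{equation}\label{bK}
\frac{K-1}{K+1}\,b_n(p')\leq1,
\end{equation}
then the completion $H^p_{D,\psi}$ of $E^p_{D,\psi}$ in $L^p(\wedge T^*M)$ exists, and $H^p_{D,\psi}\cap L^2=E^p_{D,\psi}$. When $n=2$, this is the case for all $p\in[2K/(K+1),2]$.
\end{Thm}

The last sentence uses the recent proof of Iwaniec's conjecture by Agazzi et al.~\cite{BA}. The third theorem shows that \eqref{Om} is necessary in every dimension, and that the range on surfaces cannot be enlarged.

\begin{Thm}\label{Thm:sharp}
Suppose that $n\geq2$ and $M=\mathbb{S}^2\times\mathbb{T}^{n-2}$.
\begin{enumerate}
\item If a modulus $\omega$ does not satisfy \eqref{Om}, then there is a continuous metric on $M$, with modulus of continuity $O(\omega)$, for which the completion of $E^1_{D,\psi}$ in $L^1$ does not exist.
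\item If $K>1$, then there is a rough metric on $M$, with distortion at most $K$, for which the completion of $E^p_{D,\psi}$ in $L^p$ does not exist for any $p\in[1,2K/(K+1))$.
\end{enumerate}
Both metrics are smooth outside a submanifold of codimension two.
\end{Thm}

One point is not settled here. When $n\geq3$, the ranges in Theorems~\ref{Thm:meas} and~\ref{Thm:sharp}(2) are complementary provided that $b_n(q)=q-1$ for $q\geq2$, as conjectured by Iwaniec and Martin. The authors of~\cite{BA} state that their proof extends to forms in higher dimensions, but we do not rely on that extension.

We know of no earlier treatment of the embedding for non-smooth metrics. The criterion in~\cite[Theorem~4.7]{AMM} asks for sufficiently many test forms in $L^{p'}$. Local $L^{p'}$ estimates of a familiar kind are available for VMO coefficients when $p>1$ (cf.~\cite{CFL}), for Dini coefficients when $p=1$ (cf.~\cite{DK}), and when \eqref{bK} is strict (cf.~\cite{IS}). They are false in the borderline cases (see Remark~\ref{Rem:unbounded}), so a different argument is needed to reach the thresholds above.

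The idea is as follows. Suppose that an element of the abstract completion has image zero in $L^p$. We split it into a good part and a bad part, in the manner of Calder\'on and Zygmund. By finite propagation speed, the bad part is supported on a small set. The two parts add up to zero, so the \emph{good} part is supported on that set too. It can therefore be paired efficiently with a test form $v$ that is not in $L^{p'}$. All that is required is the divergence of an integral involving the rearrangement of $v$, a condition reminiscent of Yudovich's uniqueness theorem~\cite{Yud}.

To verify this condition in Theorem~\ref{Thm:main}, we bound the rearrangement by $\exp(C\int_s^1\omega(r)\frac{dr}{r})$. Related estimates for second-order equations with non-Dini coefficients are due to Acquistapace~\cite{Acq}, who obtained gradients in BMO when $\omega(r)=o(1/\log(1/r))$, to Maz'ya and McOwen~\cite{MM}, and to Nguyen~\cite{Ngu}. The metrics in Theorem~\ref{Thm:sharp} are modelled on the radial coefficients that Serrin~\cite{Ser} and Jin, Maz'ya and Van Schaftingen~\cite{JMV} used to construct pathological solutions.

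Section~\ref{sec:prelim} collects definitions and the results that we take from~\cite{AMM}. The abstract criterion is proved in Section~\ref{sec:crit}. Theorems~\ref{Thm:main} and~\ref{Thm:meas} are deduced from it in Section~\ref{sec:rough}, and Theorem~\ref{Thm:sharp} is proved in Section~\ref{sec:counter}. The rearrangement estimate is postponed to the appendix.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $x\lesssim y$ when $x\leq Cy$ for a constant $C$ that is independent of the running parameters, and $x\eqsim y$ when $x\lesssim y\lesssim x$. For a section $u$ over a measure space, $u^*$ is the nonincreasing rearrangement of $|u|$, and
\[
u^{**}_r(s)=\Big(\frac1s\int_0^su^*(\tau)^r\,d\tau\Big)^{1/r}\qquad\forall s>0,\ \forall r\geq1.
\]
This quantity is nonincreasing in $s$, nondecreasing in $r$ and subadditive in $u$, whilst $s^{1/r}u_r^{**}(s)$ is nondecreasing in $s$. If $E$ has measure at most $s$, then
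\begin{equation}\label{HL}
\|\ca_Eu\|_2\leq s^{1/2}u_2^{**}(s).
\end{equation}
See~\cite{BS} for these facts.

\subsection{Hardy Spaces}\label{sec:hardy}
Let $\cV$ be a Hermitian vector bundle over a metric measure space $(M,\rho,\mu)$ satisfying \eqref{D}. Let $D$ be a self-adjoint operator on $L^2(\cV)$ such that $(e^{itD})_{t\in\R}$ has finite propagation speed $c_D$, that is, $\ca_Ee^{itD}\ca_F=0$ whenever $\rho(E,F)>c_D|t|$. We set $\sD=\bigcap_{m\in\N}\Dom(D^m)$.

The tent space $T^p$ of Coifman, Meyer and Stein~\cite{CMS} has the norm $\|U\|_{T^p}=\|\cA U\|_p$, where
\[
\cA U(x)=\Big(\iint_{\rho(x,y)<t}|U_t(y)|^2\,\frac{d\mu(y)}{V(y,t)}\frac{dt}{t}\Big)^{1/2}.
\]
Thus $T^2=L^2(d\mu\,dt/t)$. On sections supported in a fixed \emph{box} $B(x,R)\times[1/R,R]$, the $T^p$ and $T^2$ norms are equivalent.

The class $\Psi_\beta(S^o_\theta)$ consists of the holomorphic functions on the bisector $\{|\arg(\pm z)|<\theta\}$ that satisfy $|\psi(z)|\lesssim\min\{|z|^\beta,|z|^{-\tau}\}$ for some $\tau>0$, extended by $\psi(0)=0$. Such a function is nondegenerate when it vanishes identically on neither half of the bisector. The space $E^p=E^p_{D,\psi}$ consists of the sections $u=\int_0^\infty\psi(tD)U_t\frac{dt}{t}$ with $U\in T^p\cap T^2$, normed by the infimum of $\|U\|_{T^p}$. The space $E^2=\overline{\Ran(D)}$ is already complete, so all of our results are trivial when $p=2$.

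A molecule of type $N$ is a section $a=D^Nb$ for which there is a ball $B$ of radius $r$ such that $a$ and $r^{-N}b$ have $L^2$ norm at most $2^{-k}\mu(2^kB)^{-1/2}$ on $B$ when $k=0$, and on $2^kB\setminus2^{k-1}B$ when $k\geq1$. It is an atom when $a$ and $b$ are supported in $B$. The spaces $H^1_{D,\mathrm{mol}(N)}$ and $H^1_{D,\mathrm{at}(N)}$ consist of the $L^1$ sums $\sum_j\lambda_ja_j$ of molecules and of atoms, respectively, normed by the infimum of $\sum_j|\lambda_j|$.

Fix a real, even Schwartz function $\eta$ that vanishes to order greater than $\kappa/2$ at $0$, such that $\int_0^\infty\eta(t)^2\frac{dt}{t}=1$ and $\widehat\eta$ is supported in $[-1/(2c_D),1/(2c_D)]$. Define $\cQ\colon L^2\to T^2$ and its adjoint $\cS$ by
\[
(\cQ u)_t=\eta(tD)u,\qquad \cS U=\int_0^\infty\eta(tD)U_t\,\frac{dt}{t}.
\]
The following facts are in~\cite{AMM}, and hold for $p\in[1,2]$. The numbering is that of the March 2013 preprint.

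\begin{enumerate}
\item[(F1)] (Lemma 4.4.) If $\zeta$ is a Schwartz function and $\widehat\zeta$ is supported in $[-b,b]$, then $\ca_E\zeta(tD)\ca_F=0$ whenever $\rho(E,F)>c_Dbt$.
\item[(F2)] (Lemma 3.9, Propositions 4.2 and 4.6.) We have $E^p=\cS(T^p\cap T^2)$. For $u\in E^p$ and $U\in T^p\cap T^2$,
\[
\cS\cQ u=u,\qquad \|u\|_p\lesssim\|u\|_{E^p}\eqsim\|\cQ u\|_{T^p},\qquad\|\cS U\|_{E^p}\lesssim\|U\|_{T^p}.
\]
In particular, $\cS$ extends by density to a bounded operator from $T^p$ to $L^p$.
\item[(F3)] (Proposition 2.2.) The completion of $E^p$ in $L^p$ exists if and only if every Cauchy sequence in $E^p$ that tends to $0$ in $L^p$ also tends to $0$ in $E^p$.
\item[(F4)] (Theorem 4.9.) If the completion $H^1_{D,\psi}$ of $E^1$ in $L^1$ exists and $H^1_{D,\psi}\cap L^2=E^1$, then $H^1_{D,\psi}=H^1_{D,\mathrm{mol}(N)}=H^1_{D,\mathrm{at}(N)}$ for every integer $N>\kappa/2$.
\end{enumerate}

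\subsection{Rough Metrics}
A rough metric $g$ determines the measure $d\mu=\sqrt{\det g}\,dx$ and the intrinsic distance
\[
\rho(x,y)=\sup\{f(x)-f(y): f\text{ is real and locally Lipschitz},\ |df|_g\leq1\text{ a.e.}\}.
\]
This distance is locally comparable to the Euclidean distance in charts, and it is the geodesic distance when $g$ is continuous. The class of functions $f$ above is closed under maxima, minima and locally uniform limits, so it contains $\rho(\cdot,F)$ for every nonempty set $F$. We call $g$ \emph{complete} when closed balls are compact. The fibre metric on $\wedge T^*M$ is only measurable, but it is fibrewise isometric to a smooth one, so Section~\ref{sec:hardy} applies to this bundle.

Let $d$ have its maximal domain in $L^2(\wedge T^*M)$ and let $d^*$ be its adjoint. Since $d$ is closed, densely defined and nilpotent, $D=d+d^*$ is self-adjoint on $\Dom(d)\cap\Dom(d^*)$ (see~\cite{AKM,BH}). It is the usual operator when $g$ is smooth and complete. If $v\in\Dom(D^2)$, then $dv,d^*v\in\Dom(D)$, with $Ddv=d^*Dv$ and $Dd^*v=dDv$. By induction, $\sD$ is invariant under $d$ and $d^*$, and under the projections onto forms of each degree.

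If $\chi$ is real, bounded and locally Lipschitz with $|d\chi|$ bounded, then multiplication by $\chi$ preserves $\Dom(D)$, and
\[
[D,\chi]u=d\chi\wedge u-d\chi\lint u,\qquad |[D,\chi]u|=|d\chi||u|.
\]
As in~\cite{McM}, this gives finite propagation speed with $c_D=1$. Indeed, let $f=\min\{\rho(\cdot,F),R\}$, $a>0$, $u\in\Dom(D)$ and $u(t)=e^{itD}u$. Then
\[
\Big|\frac{d}{dt}\|e^{af}u(t)\|_2^2\Big|=|\langle[D,e^{2af}]u(t),u(t)\rangle|\leq2a\|e^{af}u(t)\|_2^2.
\]
By Gronwall's inequality and density, $\|e^{af}e^{itD}\ca_F\|\leq e^{a|t|}$. It remains to take $R>|t|$ and let $a\to\infty$.

\section{An Embedding Criterion for Operators with Finite Propagation Speed}\label{sec:crit}

We work in the general setting of Section~\ref{sec:hardy}. The first step is to approximate $\cS U$ by square integrable sections that agree with it outside small sets. The splitting is the one used in~\cite{CMS} to decompose tent spaces into atoms.

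\begin{Lem}\label{Lem:CZ}
Suppose that $p\in[1,2)$ and $U\in T^p$. There exist $U^k\in T^p\cap T^2$, open sets $O_k\subseteq M$ and numbers $b_k\geq0$, for $k\in\N$, with the following properties:
\begin{enumerate}
\item $U^k\to U$ in $T^p$;
\item $\mu(O_k)\lesssim2^{-k}$, and $\cS U^k=\cS U$ almost everywhere outside $O_k$;
\item $\|\cS U^k\|_2\lesssim2^{-k/2}b_k$ and $\sum_k2^{-k}b_k^p<\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $a=\cA U$ and $a_k=a^*(2^{-k})$ for $k\in\mathbb{Z}$. Then $\mu(\{a>a_k\})\leq2^{-k}$ and $\sum_k2^{-k}a_k^p\leq2\|a\|_p^p$. Let $O_k$ be the union of all balls $B$ such that $\mu(B\cap\{a>a_k\})>\mu(B)/2$. The maximal theorem gives $\mu(O_k)\lesssim2^{-k}$. Set
\[
T_k=\{(y,t):B(y,t)\subseteq O_k\}\quad\text{and}\quad U^k=(1-\ca_{T_k})U.
\]
A point $(y,t)$ can lie in $T_k$ only if $V(y,t)\lesssim2^{-k}$. Hence $U^k\to U$ pointwise, and (1) follows by dominated convergence.

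The section $(U-U^k)_t$ vanishes on $\{y:\rho(y,M\setminus O_k)<t\}$. By (F1) and the choice of $\eta$, the section $\eta(tD)(U-U^k)_t$ vanishes outside $O_k$. Truncating $U-U^k$ to boxes and using the continuity of $\cS\colon T^p\to L^p$, we obtain (2).

If $(y,t)\notin T_k$, then at least half of the measure of $B(y,t)$ lies in $\{a\leq a_k\}$. Fubini's theorem therefore gives
\[
\|U^k\|_{T^2}^2\leq2\int_{\{a\leq a_k\}}a^2\,d\mu\leq2\int_0^\infty\min\{a^*,a_k\}^2\,ds\leq4\sum_{j\leq k}2^{-j}a_j^2.
\]
Define $b_k^2=\sum_{j\leq k}2^{k-j}a_j^2$. Since $p<2$, we have
\[
\sum_k2^{-k}b_k^p\leq\sum_j2^{-j}a_j^p\sum_{k\geq j}2^{-(k-j)(1-p/2)}<\infty.
\]
This proves (3), because $\cS$ is bounded from $T^2$ to $L^2$.
\end{proof}

\begin{Thm}\label{Thm:crit}
Suppose that $M$ satisfies \eqref{D}, that $D$ is self-adjoint on $L^2(\cV)$, and that $(e^{itD})_{t\in\R}$ has finite propagation speed. If $p\in[1,2)$ and every nonzero $v\in\sD$ with bounded support satisfies
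\begin{equation}\tag{O$_p$}\label{O}
\int_0^1\frac{ds}{(s\,v_2^{**}(s))^p}=\infty,
\end{equation}
then the completion $H^p_{D,\psi}$ of $E^p_{D,\psi}$ in $L^p(\cV)$ exists, and $H^p_{D,\psi}\cap L^2=E^p_{D,\psi}$.
\end{Thm}

\begin{proof}
Let $(u_j)_j$ be a Cauchy sequence in $E^p$ whose limit $u$ in $L^p$ belongs to $L^2$. We show that $u\in E^p$ and $u_j\to u$ in $E^p$. By (F3), this proves both assertions.

By (F2), $\cQ u_j$ converges to some $U$ in $T^p$, and $\cS U=u$. Apply Lemma~\ref{Lem:CZ} to $U$. Since $u_j=\cS\cQ u_j$, (F2) also gives
\[
\|\cQ\cS U^k-\cQ u_j\|_{T^p}\lesssim\|U^k-\cQ u_j\|_{T^p}.
\]
Letting first $j$ and then $k$ tend to infinity, we see that $\cQ\cS U^k\to U$ in $T^p$.

Let $F\in T^2$ be supported in a box, and set $v=\cS F$. Then $v\in\sD$, because $\eta$ is a Schwartz function, and $v$ has bounded support by (F1). We have
\begin{equation}\label{pair}
\langle U-\cQ u,F\rangle=\lim_{k\to\infty}\langle\cS U^k-u,v\rangle.
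\end{equation}
We claim that this limit is zero, and may assume that $v\neq0$. The section $\cS U^k-u$ vanishes outside $O_k$, so \eqref{HL} and Lemma~\ref{Lem:CZ} imply that
\[
|\langle\cS U^k-u,v\rangle|\leq(\|\cS U^k\|_2+\|u\|_2)\|\ca_{O_k}v\|_2\lesssim2^{-k}b_kv_2^{**}(2^{-k})+\|u\|_2\|\ca_{O_k}v\|_2.
\]
The last term tends to zero. If the limit in \eqref{pair} were not zero, then we would have $(2^{-k}v_2^{**}(2^{-k}))^{-1}\lesssim b_k$ for all large $k$, and hence
\[
\sum_{k\in\N}2^{-k}\big(2^{-k}v_2^{**}(2^{-k})\big)^{-p}<\infty.
\]
This contradicts \eqref{O}, since $s\,v_2^{**}(s)$ varies by at most a fixed factor on each dyadic interval. The claim follows.

As $F$ was arbitrary, $U=\cQ u\in T^p\cap T^2$. Therefore $u=\cS U\in E^p$, and $\|u_j-u\|_{E^p}\eqsim\|\cQ u_j-U\|_{T^p}\to0$.
\end{proof}

\begin{Rem}\label{Rem:log}
Condition \eqref{O} holds whenever $v_2^{**}(s)\lesssim s^{-1/p'}(\log(e/s))^{1/p}$ on $(0,1]$. It thus covers sections in weak $L^{p'}$ when $p>1$, and exponentially integrable sections when $p=1$.
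\end{Rem}

\section{The Embedding \texorpdfstring{$H^p_D\subseteq L^p$}{in Lp} for Rough Metrics}\label{sec:rough}

We now verify \eqref{O} for the Hodge--Dirac operator. Bounded sets are relatively compact, so a finite partition of unity reduces matters to estimating $w=\chi v$, where $v\in\sD$ and $\chi$ is a real smooth function with compact support in a small chart. After shrinking and rescaling, the chart is the unit ball of $\R^n$. There we may use Lebesgue measure and Euclidean norms.

Let $G=\bigoplus_jG_j$, and let $\delta$ be the Euclidean formal adjoint of $d$. Testing against smooth forms shows that $\delta(Gw)=Gd^*w$ in the sense of distributions. The product rule then gives
\begin{equation}\label{H}
H:=|dw|+|\delta(Gw)|\lesssim\ca_{\operatorname{supp}\chi}\,(|v|+|dv|+|d^*v|).
\end{equation}
Since $dv,d^*v\in\sD$, any local bound that holds for all elements of $\sD$ also holds for $H$.

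\subsection{Metrics with Vanishing Mean Oscillation}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Consider a chart in which \eqref{osc} holds. The matrix $G$ is a smooth function of $g$, so it also satisfies \eqref{osc}. Replace $G$ by $\chi_0G+(1-\chi_0)I$, where $0\leq\chi_0\leq1$ is a smooth cutoff in the chart that equals $1$ near the support of $\chi$. Concavity gives $r\lesssim\omega(r)$ on $[0,1]$, so the new matrix satisfies \eqref{osc} on all of $\R^n$.

Set $\Omega(s)=\int_s^1\omega(r)\frac{dr}{r}$. Proposition~\ref{Prop:rearr} in the appendix shows that
\begin{equation}\label{boot}
w_2^{**}(s)\lesssim e^{C\Omega(s)}\Big(\|w\|_2+\int_s^1\tau^{1/(2n)}H_2^{**}(\tau)\,\frac{d\tau}{\tau}\Big)\qquad\forall s\in(0,\tfrac12].
\end{equation}
Since $\omega(r)\to0$ as $r\to0$, we have $e^{C\Omega(s)}\lesssim s^{-\varepsilon}$ for every $\varepsilon>0$.

Call $\gamma>0$ admissible when $(\chi v)_2^{**}(s)\lesssim s^{-\gamma}$ on $(0,1]$ for every $v\in\sD$ and every cutoff $\chi$ in this chart, with a constant depending on $v$ and $\chi$. The value $1/2$ is admissible. If $\gamma$ is admissible, then $H_2^{**}(s)\lesssim s^{-\gamma}$ by \eqref{H}. When $\gamma\geq1/(2n)$, it follows from \eqref{boot} that $\gamma-1/(4n)$ is admissible. Hence $1/(4n)$ is admissible. The integral in \eqref{boot} is therefore bounded, and
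\begin{equation}\label{final}
(\chi v)_2^{**}(s)\lesssim e^{C\Omega(s)}\qquad\forall s\in(0,\tfrac12].
\end{equation}

Now let $v\in\sD$ be nonzero with compact support, and sum \eqref{final} over a finite partition of unity. In case (1), with $p\in(1,2)$, we obtain $v_2^{**}(s)\lesssim s^{-1/p'}$, which implies \eqref{O}. In case (2), the same modulus serves for every chart, so $v_2^{**}(s)\lesssim e^{C\Omega(s)}$ for some $C$. Since $v_2^{**}$ is nonincreasing,
\[
\int_s^1\frac{d\tau}{\tau\,v_2^{**}(\tau)}\geq\frac{\log(1/s)}{v_2^{**}(s)}\gtrsim\exp\big(\log\log(1/s)-C\Omega(s)\big).
\]
By \eqref{Om}, the right side is unbounded as $s\to0$, so \eqref{O} holds with $p=1$. The theorem now follows from Theorem~\ref{Thm:crit} and (F4).
\end{proof}

\subsection{Measurable Metrics}
We reduce to an equation of Beltrami type, as in~\cite{IM,IS}. At the endpoint this equation gives weak $L^{p'}$ bounds only up to a logarithm, but Theorem~\ref{Thm:crit} tolerates the loss.

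\begin{proof}[Proof of Theorem~\ref{Thm:meas}]
Let $p\in(1,2)$ and $k=(K-1)/(K+1)$. Since $b_n(2)=1$, the Riesz--Thorin theorem and \eqref{bK} provide $c>0$ such that
\begin{equation}\label{RT}
k\,b_n(q)\leq1-c(p'-q)\qquad\forall q\in[2,p'].
\end{equation}

We may assume that $v\in\sD$ has pure degree $j$. Suppose first that $1\leq j\leq n-1$. Multiply $G_j$ by $c_j$, extend it by the identity outside the chart, and denote the result by $G$. Set
\[
f=\tfrac12(I+G)w\quad\text{and}\quad\nu=(I-G)(I+G)^{-1}.
\]
Then $|\nu|\leq k$ and $|f|\eqsim|w|$. Also $w=(I+\nu)f$ and $Gw=(I-\nu)f$, so
\begin{equation}\label{belt}
f-\cB\nu f=\Phi,\qquad\Phi:=(I-P)w+PGw=\delta\Delta^{-1}dw+d\Delta^{-1}\delta(Gw),
\end{equation}
where $\Delta=d\delta+\delta d$. We have $\Phi\in L^2$ and $|\Phi|\lesssim|x|^{1-n}*H$.

Suppose that $\sD\subseteq L^r_{\mathrm{loc}}$ for some $r\geq2$. Then $H\in L^r$ by \eqref{H}, and $H$ has compact support. Hence $\Phi\in L^q$ for all $q\in[2,\infty)$ with $1/q>1/r-1/n$. If also $q<p'$, then by \eqref{RT} the Neumann series for \eqref{belt} converges in both $L^2$ and $L^q$, so $w\in L^q$. When $j=0$ or $j=n$, the form $w$ or $Gw$, respectively, is in $W^{1,r}$, so $w\in L^q$ without the restriction $q<p'$.

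Starting from $r=2$, finitely many steps give $\sD\subseteq L^q_{\mathrm{loc}}$ for all $q<p'$. One more step provides $r>p'$ such that $w\in L^r$ when $j\in\{0,n\}$, and $\Phi\in L^2\cap L^r$ otherwise. We take $r$ so close to $p'$ that $2<(p'-1)r'<p'$.

Return to the case $1\leq j\leq n-1$. Using the inequality $(x+y)^q\leq x^q+C(x^{q-1}y+y^q)$ in \eqref{belt}, and then H\"older's inequality, we obtain
\[
\|f\|_q^q\leq(k\,b_n(q))^q\|f\|_q^q+C\|\cB\nu f\|_{(q-1)r'}^{q-1}\|\Phi\|_r+C\|\Phi\|_q^q
\]
for $q<p'$ close to $p'$. The last two terms remain bounded as $q\to p'$, by the choice of $r$. Thus $\|f\|_q^q\lesssim(p'-q)^{-1}$ by \eqref{RT}. For small $s$, we choose $q=p'-1/\log(1/s)$ to get
\[
w_2^{**}(s)\lesssim s^{-1/q}\|f\|_q\lesssim s^{-1/p'}(\log(1/s))^{1/p'}.
\]
The final bound clearly holds when $j\in\{0,n\}$ as well. Since $1/p'<1/p$, Remark~\ref{Rem:log} and Theorem~\ref{Thm:crit} prove the first assertion.

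Finally, let $n=2$ and let $S=\partial\bar\partial^{-1}$ be the planar Beurling--Ahlfors transform. It is proved in~\cite{BA} that $S$ has norm $q-1$ on $L^q(\C)$ for $q\geq2$. On $1$-forms,
\[
\cB(a\,dz+b\,d\bar z)=(Sb)\,dz+\overline{S\bar a}\,d\bar z.
\]
By the Marcinkiewicz--Zygmund theorem, the $\C^2$-valued extension of $S$ has the same norm as $S$. Hence $b_2(p')=1/(p-1)$, and \eqref{bK} becomes $p\geq2K/(K+1)$.
\end{proof}

\section{Failure of the Embedding}\label{sec:counter}

Use polar coordinates $(r,\vartheta)\in[0,\pi]\times\R/2\pi\mathbb{Z}$ on $\mathbb{S}^2$ and flat coordinates $y$ on $\mathbb{T}^{n-2}$. Given a bounded, smooth, nonnegative function $\epsilon$ on $(0,2)$, consider the metric
\[
g=dr^2+\phi(r)^2d\vartheta^2+|dy|^2
\]
on $M=\mathbb{S}^2\times\mathbb{T}^{n-2}$. Here $\phi$ is smooth and positive on $(0,\pi)$, with $\phi(r)=(1+\epsilon(r))r$ for $r\leq1$ and $\phi(r)=\pi-r$ near $\pi$. This is a rough metric that is smooth outside $\Sigma=\{r=0\}$. It is bi-Lipschitz equivalent to a smooth metric, so it is complete and satisfies \eqref{D} with $\kappa=n$. The function $r$ is $1$-Lipschitz, and the set $\Sigma_t=\{r<t\}$ has measure $\mu(\Sigma_t)\lesssim t^2$.

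Let $e^1=dr$ and $e^2=\phi\,d\vartheta$, and define
\[
F(r)=\exp\Big(\int_r^1\frac{ds}{\phi(s)}\Big),\qquad f=F(r)e^{-i\vartheta},\qquad h=f+if\,e^1\wedge e^2.
\]
Near $r=\pi$, the function $F$ is a multiple of $\pi-r$, so $h$ is smooth on $M\setminus\Sigma$. On that set $df=-\phi^{-1}f(e^1+ie^2)$, which gives $d^*(fe^1\wedge e^2)=i\,df$. Hence
\[
(d+d^*)h=0\quad\text{on }M\setminus\Sigma.
\]
We show that when $h$ is small enough near $\Sigma$, the singular section $Dh$ defines a nonzero element of the abstract completion whose image in $L^p$ is zero. Set $m(t)=\|\ca_{\Sigma_t}h\|_2$, so that $m(t)^2\eqsim\int_0^tF(r)^2r\,dr$ for $t\leq1$.

\begin{Lem}\label{Lem:fail}
Suppose that $p\in[1,2)$. If $\sum_{j\in\N}2^{-j(2/p-2)}m(2^{-j})<\infty$, then the completion of $E^p_{D,\psi}$ in $L^p(\wedge T^*M)$ does not exist.
\end{Lem}

\begin{proof}
The hypothesis implies that $h\in L^2$. Let $\zeta$ be a Schwartz function with $\widehat\zeta$ supported in $[-1,1]$. We claim that, for $t\leq1/4$,
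\begin{equation}\label{loc}
D\zeta(tD)h=0\text{ outside }\Sigma_{4t}\quad\text{and}\quad\|D\zeta(tD)h\|_2\lesssim m(2t)/t.
\end{equation}
To see this, choose a smooth function $0\leq\chi\leq1$ that equals $1$ on $\Sigma_t$, is supported in $\Sigma_{2t}$, and has $|d\chi|\leq2/t$. Then $(1-\chi)h\in\Dom(D)$ and $|D((1-\chi)h)|=|d\chi||h|$. With $\tilde\zeta(x)=x\zeta(x)$, we have
\[
D\zeta(tD)h=t^{-1}\tilde\zeta(tD)(\chi h)+\zeta(tD)D((1-\chi)h),
\]
so \eqref{loc} follows from (F1).

Define $U_t=D\eta(tD)h$. Since $\|U_t\|_2\lesssim\|h\|_2/t$ and $\mu(M)<\infty$, we have $\ca_{\{t>\tau\}}U\in T^2\subseteq T^p$ for every $\tau>0$. For $j\geq2$, let $U^{(j)}$ be the restriction of $U$ to $2^{-j-1}<t\leq2^{-j}$. By \eqref{loc}, the function $\cA U^{(j)}$ vanishes outside $\Sigma_{5\cdot2^{-j}}$. H\"older's inequality then gives
\[
\|U^{(j)}\|_{T^p}\lesssim2^{-2j(1/p-1/2)}\|U^{(j)}\|_{T^2}\lesssim2^{-j(2/p-2)}m(2^{1-j}).
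\]
These norms are summable. By (F2), the forms $u_j=\cS(\ca_{\{t>2^{-j}\}}U)$ are a Cauchy sequence in $E^p$.

The spectral theorem shows that $u_j=D\varphi(2^{-j}D)h$, where
\[
\varphi(x)=\int_{|x|}^\infty\eta(t)^2\,\frac{dt}{t}=1-\int_0^1\eta(tx)^2\,\frac{dt}{t}.
\]
The second expression shows that $\varphi$ is entire of exponential type at most $1$, and the first then shows that it is a Schwartz function on $\R$. By the Paley--Wiener theorem, \eqref{loc} applies to $\varphi$. Hence
\[
\|u_j\|_p\lesssim2^{-j(2/p-2)}m(2^{1-j})\to0.
\]

Suppose that the completion exists. Then $\cQ u_j\to0$ in $T^p$ by (F2) and (F3). On the other hand, $(\cQ u_j)_t=\varphi(2^{-j}D)U_t$ and $\varphi(0)=1$, so $\cQ u_j\to U$ in $L^2$ on every box. Therefore $U=0$. But $\int_0^\infty\|tU_t\|_2^2\frac{dt}{t}$ is a positive multiple of the squared norm of the projection of $h$ onto $\overline{\Ran(D)}$. Thus $h$ lies in the null space of $D$. The ranges of $d$ and $d^*$ are orthogonal, so $dh=0$ and hence $df=0$. This is false, and the lemma follows.
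\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:sharp}]
(1) Replacing $\omega(r)$ by an average of $\omega(\lambda r)$ against a smooth probability density on $\lambda\in[1/2,1]$, we may assume that $\omega$ is smooth on $(0,\infty)$. This changes $\omega$ by a factor of at most $2$. Since \eqref{Om} fails, there exists $c>0$ such that $\int_r^1\omega(s)\frac{ds}{s}\geq c\log\log(1/r)$ for small $r$.

Take $\epsilon=4\omega/c$. As $\epsilon\leq1$ near $0$, we have
\[
F(r)=\frac1r\exp\Big(-\int_r^1\frac{\epsilon(s)}{1+\epsilon(s)}\frac{ds}{s}\Big)\lesssim\frac{1}{r(\log(1/r))^2}
\]
for small $r$. Hence $m(2^{-j})\lesssim j^{-3/2}$, and Lemma~\ref{Lem:fail} applies with $p=1$.

It remains to check the regularity of $g$ near $\Sigma$. In the coordinates $x=(r\cos\vartheta,r\sin\vartheta)$ and $y$, we have
\[
g=I+\big((1+\epsilon(|x|))^2-1\big)\Pi(x),
\]
where $\Pi(x)$ is the projection onto the angular direction. If $|x'|\leq|x|\leq1$, then
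\[
|g(x)-g(x')|\lesssim\omega(|x-x'|)+\omega(|x|)\frac{|x-x'|}{|x|}\lesssim\omega(|x-x'|).
\]
Here we used that $\omega$ is subadditive, that $\omega(r)/r$ is nonincreasing, and that $|x-x'|\leq2|x|$.

(2) Take $\epsilon=K-1$. In the same coordinates, each $G_j$ has eigenvalues in $\{K,K^{-1}\}$. Away from $\Sigma$ the metric is smooth, so there are small charts with distortion as close to $1$ as we wish. Thus $g$ has distortion at most $K$. Now $F(r)=r^{-1/K}$ and $m(t)\eqsim t^{1-1/K}$. Lemma~\ref{Lem:fail} applies whenever $2/p-1-1/K>0$, that is, whenever $p<2K/(K+1)$.
\end{proof}

\begin{Rem}\label{Rem:unbounded}
In these examples, the form $d(1/f)$ is square integrable, closed and coclosed near $\Sigma$, and its length is comparable to $\exp(\int_r^1\frac{\epsilon}{1+\epsilon}\frac{ds}{s})$. If $\epsilon=\omega$ satisfies \eqref{Om} but not the Dini condition, then this form is unbounded. If $\epsilon=K-1$ and $p=2K/(K+1)$, then it is not in $L^{p'}$ near $\Sigma$. Local $L^{p'}$ regularity can therefore fail under the hypotheses of Theorems~\ref{Thm:main}(2) and~\ref{Thm:meas}.
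\end{Rem}

\section{Appendix: A Rearrangement Estimate}

This appendix proves the estimate used in \eqref{boot}. We freeze the coefficients, as is usual in the VMO theory (cf.~\cite{CFL}), and pass from oscillations to rearrangements by the argument of Bennett, DeVore and Sharpley~\cite{BDS}. Let $\cM_ru(x)=\sup_{Q\ni x}(\fint_Q|u|^r)^{1/r}$, where the supremum is over cubes. Recall from~\cite[Chapter~3]{BS} that $(\cM_ru)^*\lesssim u^{**}_r$.

\begin{Prop}\label{Prop:rearr}
Suppose that $\omega$ is a modulus and that $G$ is a measurable function on $\R^n$ whose values are Hermitian operators on $\wedge\C^n$. Assume that, for some $\Lambda\geq1$ and all cubes $Q$,
\[
\Lambda^{-1}I\leq G\leq\Lambda I\quad\text{and}\quad\fint_Q|G-G_Q|\leq\Lambda\omega(\ell(Q)).
\]
Then there exists $C>0$ with the following property. If $w\in L^2(\R^n,\wedge\C^n)$ is supported in the unit ball, the distributions $dw$ and $\delta(Gw)$ are in $L^2$, and $H=|dw|+|\delta(Gw)|$, then
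\[
w_2^{**}(s)\leq C\exp\Big(C\int_s^1\omega(r)\,\frac{dr}{r}\Big)\Big(\|w\|_2+\int_s^1\tau^{1/(2n)}H_2^{**}(\tau)\,\frac{d\tau}{\tau}\Big)\qquad\forall s\in(0,\tfrac12].
\]
\end{Prop}

\begin{proof}
Define $\sigma(\ell)=\sum_{k\geq1}k2^{-k}\omega(2^k\ell)$, which is again a modulus. Since $\int_s^1\omega(2^k\ell)\frac{d\ell}{\ell}\leq\int_s^1\omega(\ell)\frac{d\ell}{\ell}+k\|\omega\|_\infty$, the function $\varepsilon(s)=\sigma(s^{1/n})$ satisfies
\begin{equation}\label{eps}
\int_s^1\varepsilon(\tau)\,\frac{d\tau}{\tau}\leq n\int_s^1\sigma(\ell)\,\frac{d\ell}{\ell}\lesssim1+\int_s^1\omega(r)\,\frac{dr}{r}.
\end{equation}

\emph{Step 1.} We prove that if $Q$ has side length $\ell\leq1$ and $x\in Q$, then
\begin{equation}\label{step1}
\fint_Q|w-w_Q|\lesssim\sigma(\ell)\cM_{3/2}w(x)+\ell^{1/2}\cM_{3/2}H(x).
\end{equation}
Consider the constant coefficient operator $D_Q=d+G_Q^{-1}\delta G_Q$. Its symbol is the sum of $i\xi\wedge$ and the adjoint of $i\xi\wedge$ for the inner product defined by $G_Q$. When $\xi\neq0$, the kernel and range of $\xi\wedge$ coincide, so the symbol is invertible. Set
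\[
f=(G_Q-G)w\quad\text{and}\quad H_Q=dw+G_Q^{-1}\delta(Gw).
\]
Then $D_Qw=G_Q^{-1}\delta f+H_Q$. Taking Fourier transforms, we obtain $w=Tf+\tilde w$ with $\nabla\tilde w=T'H_Q$, where $T=D_Q^{-1}G_Q^{-1}\delta$ and $T'=\nabla D_Q^{-1}$. The symbols of $T$ and $T'$ are smooth away from $0$ and homogeneous of degree zero. Since $G_Q$ ranges over a compact set of positive matrices, these are Calder\'on--Zygmund operators with constants independent of $Q$.

We use the $L^{4/3}$ boundedness of $T$ for $\ca_{2Q}f$, and the smoothness of its kernel for the rest of $f$, to obtain
\[
\fint_Q|Tf-(Tf)_Q|\lesssim\sum_{k\geq1}2^{-k}\Big(\fint_{2^kQ}|f|^{4/3}\Big)^{3/4}
\leq\sum_{k\geq1}2^{-k}\Big(\fint_{2^kQ}|G-G_Q|^{12}\Big)^{1/12}\cM_{3/2}w(x).
\]
By the John--Nirenberg inequality, the $L^{12}$ average is at most $Ck\,\omega(2^k\ell)$. This gives the first term in \eqref{step1}.

For $\tilde w$, Poincar\'e's inequality, the $L^{3/2}$ boundedness of $T'$ and the size of its kernel give
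\[
\fint_Q|\tilde w-\tilde w_Q|\lesssim\ell\fint_Q|T'H_Q|\lesssim\ell\Big(\fint_{2Q}H^{3/2}\Big)^{2/3}+\ell\sum_{k\geq2}\frac{1}{|2^kQ|}\int_{2^kQ\setminus2^{k-1}Q}H.
\]
At most $C\log(2/\ell)$ of these annuli meet the unit ball, which contains the support of $H$. Since $\ell\log(2/\ell)\lesssim\ell^{1/2}$, this proves \eqref{step1}.

\emph{Step 2.} Let $y=w_1^{**}$, so that $-sy'(s)=y(s)-w^*(s)$ almost everywhere. We prove that, for all sufficiently small $s$,
\begin{equation}\label{step2}
y(s)-w^*(s)\lesssim\varepsilon(s)\,w_{3/2}^{**}(s)+s^{1/(2n)}H_{3/2}^{**}(s).
\end{equation}
The set
\[
Z=\{|w|>w^*(s)\}\cup\{\cM_{3/2}w>(\cM_{3/2}w)^*(s)\}\cup\{\cM_{3/2}H>(\cM_{3/2}H)^*(s)\}
\]
has measure at most $3s$. Let $(Q_i)_i$ be the maximal dyadic cubes such that $|Q_i\cap Z|>2^{-n-1}|Q_i|$. They cover $Z$ up to a null set, and they satisfy $|Q_i\cap Z|\leq|Q_i|/2$ and $\sum_i|Q_i|\lesssim s$. In particular, $\ell(Q_i)\lesssim s^{1/n}$.

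Averaging over $Q_i\setminus Z$ gives $|w_{Q_i}|\leq w^*(s)+2\fint_{Q_i}|w-w_{Q_i}|$. Hence
\[
s\big(y(s)-w^*(s)\big)=\int_{\R^n}\big(|w|-w^*(s)\big)_+\leq3\sum_i\int_{Q_i}|w-w_{Q_i}|.
\]
Now apply \eqref{step1} at a point of each $Q_i\setminus Z$. Using the concavity of $\sigma$ and the bound $(\cM_{3/2}u)^*\lesssim u_{3/2}^{**}$, we obtain \eqref{step2}.

\emph{Step 3.} For small $s$ and $\tau\in(0,s)$, integrating \eqref{step2} gives
\[
w^*(\tau)\leq y(\tau)\leq y(s)+C\varepsilon(s)\int_\tau^sw_{3/2}^{**}(t)\,\frac{dt}{t}+Cs^{1/(2n)}\int_\tau^sH_{3/2}^{**}(t)\,\frac{dt}{t}.
\]
Take norms in $L^2((0,s),d\tau/s)$. By Hardy's inequalities, the operator $a\mapsto\int_\tau^sa(t)\frac{dt}{t}$ has norm at most $2$ on this space, and $\|u_{3/2}^{**}\|_{L^2(0,s)}\lesssim\|u^*\|_{L^2(0,s)}$. Therefore
\[
w_2^{**}(s)\leq y(s)+C\varepsilon(s)w_2^{**}(s)+Cs^{1/(2n)}H_2^{**}(s).
\]
The left side is finite, and $\varepsilon(s)\to0$ as $s\to0$. So there exists $s_0\in(0,1/2)$, independent of $w$, such that
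\begin{equation}\label{step3}
w_2^{**}(s)\leq2y(s)+Cs^{1/(2n)}H_2^{**}(s)\qquad\forall s\in(0,s_0].
\end{equation}
Inserting this into \eqref{step2} yields $-sy'(s)\leq C\varepsilon(s)y(s)+Cs^{1/(2n)}H_2^{**}(s)$ almost everywhere on $(0,s_0]$. Gronwall's inequality then gives
\[
y(s)\leq\exp\Big(C\int_s^{s_0}\varepsilon(\tau)\,\frac{d\tau}{\tau}\Big)\Big(y(s_0)+C\int_s^{s_0}\tau^{1/(2n)}H_2^{**}(\tau)\,\frac{d\tau}{\tau}\Big).
\]
Finally, $y(s_0)\leq s_0^{-1/2}\|w\|_2$ and $s^{1/(2n)}H_2^{**}(s)\lesssim\int_s^{2s}\tau^{1/(2n)}H_2^{**}(\tau)\frac{d\tau}{\tau}$. The result for $s\leq s_0$ now follows from \eqref{eps} and \eqref{step3}. For $s>s_0$, it follows from the bound $w_2^{**}(s)\leq s^{-1/2}\|w\|_2$.
\end{proof}

\end{document}
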